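\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Classification of complete $\lambda$-hypersurfaces]
{A short proof of the classification of complete $\lambda$-hypersurfaces with $H-\lambda\geq 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Cheng and Wei that a complete
embedded $\lambda$-hypersurface with polynomial area growth, $H-\lambda\geq 0$ and
$\lambda(f_3(H-\lambda)-S)\geq 0$ is a generalized cylinder. One integral identity, applied to
the constant $1$ and then to the second fundamental form $A$, shows that $A/(H-\lambda)$ is
parallel, and the cylinder is read off from this tensor. No earlier classification theorem is
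used, either for hypersurfaces or for curves.
\end{abstract}

\maketitle

\footnotetext{2020 \textit{Mathematics Subject Classification}: 53C42, 53E10.}
\footnotetext{\textit{Key words and phrases}: $\lambda$-hypersurfaces, self-shrinkers,
polynomial area growth, parallel tensors.}

\section{Introduction}

\noindent
Consider an immersion $X:M\to\mathbb{R}^{n+1}$ of a connected $n$-dimensional manifold without
boundary, with unit normal field $N$, second fundamental form $A$ and mean curvature
$H=\operatorname{tr}A$. It is a {\it $\lambda$-hypersurface} when
\begin{equation}\label{eq:def}
\langle X,N\rangle+H=\lambda
\end{equation}
for a constant $\lambda$. The solutions with $\lambda=0$ are the {\it self-shrinkers}, which model
singularities of the mean curvature flow. We write $S=\operatorname{tr}A^2$ and
$f_3=\operatorname{tr}A^3$.

\noindent
Abresch and Langer \cite{AL} found that a simple closed self-shrinking curve must be a circle.
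In higher dimensions, Huisken \cite{H1,H2} classified the self-shrinkers with $H\geq0$ that are
compact, or complete with polynomial area growth and bounded $S$. Colding and Minicozzi \cite{CM}
removed the bound on $S$. Cheng and Wei \cite[Theorem 8.1]{CW} extended the classification to every
$\lambda$: a complete embedded $\lambda$-hypersurface with polynomial area growth and
\begin{equation}\label{eq:hyp}
H-\lambda\geq0,\qquad \lambda\bigl(f_3(H-\lambda)-S\bigr)\geq0
\end{equation}
is $S^k(r)\times\mathbb{R}^{n-k}$ for some $0\leq k\leq n$. Their proof uses a refined Kato
inequality to obtain weighted integral bounds for $S^2$ and $|\nabla A|^2$.

\noindent
The shortest proof known to us is due to Ancari and Miranda \cite{AM}, who built on work of Rimoldi
\cite{R} and of Tasayco and Zhou \cite{TZ}. It needs only a weighted integral bound for $S$. Like the
original proof, it aims at the scalar relation $\sqrt S=C(H-\lambda)$. To reach it, $\sqrt S$ is
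replaced by $\sqrt{S+\varepsilon}$, and the limit is taken separately for the two signs of
$\lambda$. One must then analyze equality in Kato's inequality, propagate the rank of $A$ by a
continuity argument, and apply Lawson's classification \cite{L} of hypersurfaces with $\nabla A=0$.
When $\lambda=0$ and $A$ has rank one, this route also needs the theorem of Abresch and Langer.

\noindent
In this paper we prove the theorem of Cheng and Wei without these steps. We work with the smooth
tensor $A/(H-\lambda)$ in place of its norm. All the integral estimates on $M$ come from one
exact identity, used twice, which shows that this tensor is parallel. Its kernel is then a fixed
linear subspace $V$, the axis of the cylinder. Its trace is $1+\lambda/(H-\lambda)$, so $H-\lambda$
is constant unless $\lambda=0$, and a constant value of $H-\lambda$ is just the distance from $X$ to
$V$. The only other possibility leads to a plane curve, which is settled by one application of
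Wirtinger's inequality.

\noindent
The ingredients have the following sources. The identity is the classical Picone, or ground state,
identity, written for tensors. Its first use recovers the bound for $S$ found in \cite{CM,CW,AM}.
For self-shrinkers, the tensor $A/H$ and a cutoff estimate for its derivative appear in Colding,
Ilmanen and Minicozzi \cite[Section 4]{CIM}, where they are applied under a bound on $S$. Our
argument for curves is a one-dimensional variant of an idea of Ivaki and Milman \cite{IM}, who test
a Poincar\'e type inequality on the position vector.

\noindent
Section 2 contains the equations for $H-\lambda$ and $A$, together with the integral identity.
Section 3 deals with curves, and the classification is stated and proved in Section 4. Apart from
basic Riemannian geometry, we quote only Simons' identity, the strong maximum principle, Wirtinger's
inequality and the theorem of turning tangents. Each is stated where it is used.

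\vskip 5mm

\section{Properties of $\lambda$-hypersurfaces}

\noindent
Let $D$ and $\nabla$ be the connections of $\mathbb{R}^{n+1}$ and $M$. We regard $A$ as a symmetric
endomorphism of $TM$, with the convention
$$
D_YN=-AY,\qquad D_YZ=\nabla_YZ+\langle AY,Z\rangle N .
$$
Every hypersurface of $\mathbb{R}^{n+1}$ satisfies the Codazzi equation
$(\nabla_YA)Z=(\nabla_ZA)Y$ and Simons' identity \cite{Si}
\begin{equation}\label{eq:simons}
\Delta A=\nabla^2H+HA^2-SA .
\end{equation}
Denote by $X^\top$ the tangential part of $X$ and by $d\mu$ the area element, and put
$$
\mathcal L=\Delta-\nabla_{X^\top},\qquad d\sigma=e^{-\frac{|X|^2}{2}}d\mu .
$$
By the divergence theorem,
$\int_M\langle\nabla\Psi,\nabla\Phi\rangle\,d\sigma=-\int_M\langle\Psi,\mathcal L\Phi\rangle\,d\sigma$
for tensor fields of the same type, with $\Phi$ smooth and $\Psi$ Lipschitz and compactly supported.
On a $\lambda$-hypersurface we set
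$$
u=H-\lambda=-\langle X,N\rangle,\qquad\text{so that}\qquad X=X^\top-uN .
$$

\begin{lemma}\label{lem:eq}
A $\lambda$-hypersurface satisfies
\begin{align}
\nabla u&=AX^\top, & \nabla^2u&=\nabla_{X^\top}A+A-uA^2,\label{eq:du}\\
\mathcal Lu&=(1-S)u+\lambda, & \mathcal LA&=(1-S)A+\lambda A^2.\label{eq:L}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $u=-\langle X,N\rangle$ and $X^\top=X+uN$ gives $\nabla u=AX^\top$ and
$\nabla_YX^\top=Y-uAY$. The formula for $\nabla^2u$ follows by the Codazzi equation. Its trace is
$\mathcal Lu=H-uS$, which is the first equation in \eqref{eq:L}. Substituting
$\nabla^2H=\nabla^2u$ into \eqref{eq:simons} gives the second.
\end{proof}

\begin{lemma}\label{lem:id}
Suppose $u>0$. For every smooth tensor field $\Phi$ and every compactly supported Lipschitz function
$\eta$,
\begin{equation}\label{eq:id}
\int_Mu^2\Bigl|\nabla\frac{\eta\Phi}{u}\Bigr|^2d\sigma
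=\int_M\Bigl\{|\Phi|^2|\nabla\eta|^2
+\eta^2\Bigl(\frac{\mathcal Lu}{u}|\Phi|^2-\langle\Phi,\mathcal L\Phi\rangle\Bigr)\Bigr\}d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives, almost everywhere,
\begin{align*}
u^2\Bigl|\nabla\frac{\eta\Phi}{u}\Bigr|^2
&=|\nabla(\eta\Phi)|^2-\Bigl\langle\nabla\frac{\eta^2|\Phi|^2}{u},\nabla u\Bigr\rangle\\
&=|\Phi|^2|\nabla\eta|^2+\langle\nabla(\eta^2\Phi),\nabla\Phi\rangle
-\Bigl\langle\nabla\frac{\eta^2|\Phi|^2}{u},\nabla u\Bigr\rangle .
\end{align*}
Now integrate the last two terms by parts.
\end{proof}

\vskip 5mm

\section{Embedded self-shrinking curves}

\noindent
We prove here the fact about curves that will be needed. The result goes back to \cite{AL}, and the
method is adapted from \cite{IM}.

\begin{lemma}\label{lem:curve}
Let $X:\Gamma\to\mathbb{R}^2$ be a connected complete embedded curve with curvature
$\kappa=-\langle X,N\rangle>0$ and $\int_\Gamma e^{-|X|^2/2}ds<\infty$. Then $\kappa$ is constant.
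\end{lemma}

\begin{proof}
Since $\kappa_s=\kappa\langle X,X_s\rangle$, we have $\kappa=ae^{|X|^2/2}$ for a constant $a>0$. As
$\kappa\leq|X|$, the curve is bounded. Hence it has finite length, and by completeness it is closed.

\noindent
The theorem of turning tangents says that a simple closed plane curve has rotation index $\pm1$.
So we may parametrize $\Gamma$ by the angle $\theta\in\mathbb{R}/2\pi\mathbb{Z}$ of
$\nu=-N=(\cos\theta,\sin\theta)$. Below, primes and integrals refer to $\theta$. We have
$X'=\nu'/\kappa$, and differentiating $\kappa=\langle X,\nu\rangle$ twice gives
$\kappa''+\kappa=1/\kappa$. Thus
$$
\kappa|X'|=1,\qquad \kappa(\kappa''+\kappa)=1 .
$$
Choose $c\in\mathbb{R}^2$ so that $P=X-c$ satisfies $\int\kappa P=0$. Wirtinger's inequality states
that $\int\varphi^2\leq\int\varphi'^2$ for smooth $2\pi$-periodic $\varphi$ with mean zero. Applying it to
the components of $\kappa P$ and integrating by parts, we get
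\begin{equation}\label{eq:wirt}
\begin{aligned}
0&\leq\int\bigl(|(\kappa P)'|^2-\kappa^2|P|^2\bigr)\\
&=\int\bigl(\kappa^2|P'|^2-\kappa(\kappa''+\kappa)|P|^2\bigr)=2\pi-\int|P|^2 .
\end{aligned}
\end{equation}
The function $g=\langle P,\nu\rangle=\kappa-\langle c,\nu\rangle$ satisfies
$g'=\langle P,\nu'\rangle$ and $g''+g=\kappa''+\kappa$. Therefore $|P|^2=g^2+g'^2$, and
$$
\int(g^2-g'^2)=\int g(\kappa''+\kappa)=\int(g''+g)\kappa=2\pi .
$$
So \eqref{eq:wirt} reads $0\leq-2\int g'^2$. Hence $g$ is constant, and so is $1/\kappa=g''+g$.
\end{proof}

\vskip 5mm

\section{A classification of complete $\lambda$-hypersurfaces}

\noindent
Recall that $M$ has {\it polynomial area growth} if there are constants $C$ and $d$ such that the
part of $M$ where $|X|\leq r$ has area at most $Cr^d$ for all $r\geq1$. In that case
\begin{equation}\label{eq:finite}
\sigma(M)=\int_Me^{-\frac{|X|^2}{2}}d\mu\leq C\sum_{j\geq1}j^de^{-\frac{(j-1)^2}{2}}<\infty .
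\end{equation}

\begin{theorem}[Cheng and Wei \cite{CW}]\label{thm:main}
Let $X:M\to\mathbb{R}^{n+1}$ be a complete embedded $\lambda$-hypersurface with polynomial area
growth. If $H-\lambda\geq0$ and $\lambda(f_3(H-\lambda)-S)\geq0$, then, up to a rotation, $X(M)$ is
$S^k(r)\times\mathbb{R}^{n-k}$ for some $0\leq k\leq n$. Here $k=0$ stands for a hyperplane, and
$\lambda=\frac kr-r$ when $k\geq1$.
\end{theorem}

\begin{remark}
All of these hypersurfaces satisfy the hypotheses. With the normal pointing toward the axis, a sphere
or cylinder has $u=r$ and $uf_3=S=k/r^2$. A hyperplane has $A=0$, and $u\geq0$ for a suitable
choice of normal.
\end{remark}

\noindent
The proof rests on a lemma and a proposition. In both, $M$ is a complete $\lambda$-hypersurface
satisfying \eqref{eq:hyp}.

\begin{lemma}\label{lem:pos}
Either $X(M)$ is a hyperplane through the origin, or $u>0$ and $\lambda/u\leq|\lambda|\sqrt S$
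everywhere.
\end{lemma}

\begin{proof}
If $\lambda>0$, then $H=u+\lambda>0$, so $S>0$. By \eqref{eq:hyp}, $S\leq uf_3\leq uS^{3/2}$. Thus
$u\sqrt S\geq1$, which gives both inequalities.

\noindent
If $\lambda\leq0$, then $\mathcal Lu\leq u$ by \eqref{eq:L}. By the strong maximum principle, a
nonnegative solution of this inequality is either positive or identically zero. If $u>0$, there is
nothing more to prove. If $u\equiv0$, then $X=X^\top$, and \eqref{eq:du} gives
$\nabla_{X^\top}A=-A$. Along any integral curve $\gamma$ of $-X^\top$ we therefore have
$$
X(\gamma(t))=e^{-t}X(\gamma(0)),\qquad S(\gamma(t))=e^{2t}S(\gamma(0)).
$$
For $t\geq0$ the curve has length at most $|X(\gamma(0))|$. By completeness, it stays in a compact set
and exists for all $t\geq0$. This forces $S(\gamma(0))=0$. Hence $A\equiv0$, and $X(M)$ is a
hyperplane with $\langle X,N\rangle=0$.
\end{proof}

\begin{proposition}\label{prop:par}
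If $u>0$ and $\sigma(M)<\infty$, then $A/u$ is parallel.
\end{proposition}

\begin{proof}
Let $\rho$ be the intrinsic distance from a fixed point. For $R\geq1$, put
$\eta=\min\{1,\max\{0,2-\rho/R\}\}$. This function has compact support, equals $1$ on
$\{\rho<R\}$, and satisfies $|\nabla\eta|\leq1/R$.

\noindent
First take $\Phi=1$ in \eqref{eq:id}. By \eqref{eq:L} and the bound
$\lambda/u\leq|\lambda|\sqrt S\leq\frac12(\lambda^2+S)$,
$$
0\leq\int_M\Bigl\{|\nabla\eta|^2+\eta^2\Bigl(1-S+\frac\lambda u\Bigr)\Bigr\}d\sigma
\leq\Bigl(2+\frac{\lambda^2}2\Bigr)\sigma(M)-\frac12\int_M\eta^2S\,d\sigma .
$$
Letting $R\to\infty$ shows that $\int_MS\,d\sigma<\infty$.

\noindent
Next take $\Phi=A$. By \eqref{eq:L} and \eqref{eq:hyp},
$$
\frac{\mathcal Lu}{u}S-\langle A,\mathcal LA\rangle=-\frac\lambda u(uf_3-S)\leq0 .
$$
So \eqref{eq:id} gives
$$
\int_{\{\rho<R\}}u^2\Bigl|\nabla\frac Au\Bigr|^2d\sigma\leq\frac1{R^2}\int_MS\,d\sigma ,
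$$
and the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:pos} we may assume $u>0$. Then $B=A/u$ is parallel, by \eqref{eq:finite} and
Proposition \ref{prop:par}. In particular, $A$ has constant rank $k$, and $\ker A=\ker B$ is a
parallel distribution. If $Z$ is a section of $\ker A$, then so is $D_YZ=\nabla_YZ$. Thus $\ker A$
is also parallel for the flat connection $D$, which means that it is one fixed subspace
$V\subset\mathbb{R}^{n+1}$ of dimension $n-k$.

\vskip2mm
\noindent{\bf Case 1: $u$ is constant.}
Then $AX^\top=\nabla u=0$, so $X^\top\in V$. Since $X=X^\top-uN$ and $N\perp V$, every point of
$X(M)$ is at distance $u$ from $V$. So $X(M)$ lies in $S^k(u)\times V$, where $S^k(u)$ is the sphere
of radius $u$ about the origin in $V^\perp$. As $M$ is complete and connected, $X(M)$ is a whole
component of this set. For $k=0$ it is a hyperplane. For $k\geq1$ it is $S^k(u)\times V$, and
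$\lambda=H-u=\frac ku-u$.

\vskip2mm
\noindent{\bf Case 2: $u$ is not constant.}
We show that this cannot happen. The function $\operatorname{tr}B=1+\lambda/u$ is constant, so
$\lambda=0$ and $\operatorname{tr}B=1$. The Codazzi equation for $A=uB$ reads
$$
du(Y)\,BZ=du(Z)\,BY .
$$
At a point where $du\neq0$, choose $Y$ with $du(Y)=1$. Then the image of $B$ is spanned by $BY$, so
$k=1$ and $V^\perp$ is a plane.

\noindent
Each $v\in V$ defines a tangent vector field of constant length on $M$. This field is complete,
and its flow translates $X$ by $tv$. Hence $X(M)=\Gamma\times V$, where $\Gamma=X(M)\cap V^\perp$ is a
connected complete embedded plane curve with curvature $\kappa=H=u=-\langle X,N\rangle>0$. Moreover,
$$
(2\pi)^{\frac{n-1}{2}}\int_\Gamma e^{-\frac{|X|^2}{2}}ds=\sigma(M)<\infty .
$$
By Lemma \ref{lem:curve}, $u=\kappa$ is constant, which is a contradiction.
\end{proof}

\begin{remark}
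The area growth was used only through $\sigma(M)<\infty$. Embeddedness was used only in Case 2, after
we had found that $\lambda=0$ and that $X(M)$ is invariant under an $(n-1)$-dimensional space of
translations. So the same proof covers immersed hypersurfaces when $\lambda\neq0$, and compact
immersed hypersurfaces when $n\geq2$. In these cases it also gives the compact classification
\cite[Theorem 4.1]{CW}.
\end{remark}

\end{document}
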